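\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\G{\Gamma}
\def\Om{\Omega}
\def\mz{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\f{\noindent}
\def\demo{\f {\bf Proof.}\hskip10pt}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Symmetric locally Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em locally} $L$ if the neighbors of each vertex induce a copy of $L$. The Kneser graph $K(n+d,d)$ is locally $K(n,d)$, and Hall proved in 1987 that for $n\geq 3d+1$ no other connected graph is. Let $n\geq 2d+1$, and let $d\geq 3$ be odd or at least $16$. It is shown that another connected symmetric locally $K(n,d)$ graph exists if and only if $n=2d+1$, $2d+2$ or $3d$. The graphs with $n=2d+2$ form a new infinite family. They are normal quotients of coset graphs of extended Coxeter groups, and they are finite for odd $d$. For the remaining values of $n$, uniqueness also holds when symmetry is replaced by regularity of the $\mu$-graphs.

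Elementary abelian covers give infinitely many finite symmetric locally $K(2d+1,d)$ graphs for every $d\geq 3$. As a byproduct, the Quillen complex of $A_{3p+1}$ at any prime $p\geq 5$ is shown to have a non-free fundamental group.

\medskip
\f {\bf Key Words:} Symmetric graph, Kneser graph, normal quotient, regular covering.\\
\f {\bf Mathematics Subject Classification:} 05C25, 20B25, 20F55.
\end{abstract}

\section{Introduction}

For a set $\Om$, write $\Sym(\Om)$ for the symmetric group on $\Om$. The symbols $S_n$, $A_n$ and $\mz_n$ have their usual meanings, and maps are written on the left. Graphs are simple and may be infinite. The set of neighbors of a vertex $x$ of a graph $\G$, and also the subgraph induced on it, is denoted by $\G(x)$. We call $\G$ {\em symmetric} if $\Aut(\G)$ is transitive on the ordered pairs of adjacent vertices. A {\em $\mu$-graph} of $\G$ is the subgraph induced on the common neighbors of two vertices at distance $2$. A homomorphism $\psi:\Delta\to\G$ is a {\em local isomorphism} if it maps each $\Delta(x)$ isomorphically onto $\G(\psi(x))$.

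The {\em Kneser graph} $K(n,d)$ and the {\em Johnson graph} $J(n,d)$ have the $d$-subsets of an $n$-set as vertices. Two subsets are adjacent in $K(n,d)$ if they are disjoint, and in $J(n,d)$ if their union has size $d+1$. A graph $\G$ is {\em locally} $K(n,d)$ if $\G(x)\cong K(n,d)$ for every vertex $x$. We always take $n\geq 2d+1$, so that $K(n,d)$ is connected. The obvious example is $K(n+d,d)$, and any other connected example will be called {\em nonstandard}. The problem considered here is to find the pairs $(n,d)$ for which a nonstandard graph exists.

For $d=2$, the locally $K(5,2)$ graphs were determined by Hall~\cite{H1}, and the locally $K(6,2)$ graphs by Buekenhout and Hubaut~\cite{BuH}. For general $d$, Hall~\cite{H2} proved that there is no nonstandard graph when $n\geq 3d+1$, leaving the range $2d+1\leq n\leq 3d$. Examples are known at both ends of this range. Brouwer~\cite{Br} found nonstandard graphs for $n=3d$, as well as for several sporadic pairs. For $n=2d+1$ and $d\geq 3$, infinite graphs come from a general construction of Weetman~\cite{W}, and finite ones were recently obtained by Jiang~\cite{J} as double covers of $K(3d+1,d)$. Jiang also showed that the voltages used there give nothing when $2d+2\leq n\leq 3d$. Strictly between the two ends, we know of no earlier infinite family of examples and no earlier uniqueness theorem.

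In this paper we solve the problem for symmetric graphs whenever $d\geq 3$ is odd or $d\geq 16$: {\em a nonstandard symmetric locally $K(n,d)$ graph exists if and only if $n\in\{2d+1,2d+2,3d\}$} (Theorem~\ref{main}).

The proof has two parts. For existence when $n=2d+2$, covers of $K(3d+2,d)$ are of no use, because its clique complex is simply connected. We take instead the Coxeter group whose diagram has three arms of length $d$, extend it by the diagram automorphisms, and factor out a normal subgroup containing a certain involution. Such a subgroup is found by reduction modulo $2$ when $d$ is odd, and by a curvature argument when $d\geq 16$. The first members of this family may overlap with the sporadic graphs of \cite{Br}. For uniqueness, we show that the ground sets of the neighborhoods can be glued together. This needs only a combinatorial condition, which follows either from symmetry or from regularity of the $\mu$-graphs.

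The following questions are not settled here. For symmetric graphs with $d\geq 3$, seven pairs remain: $(11,4)$, and $(2d+2,d)$ with $d=4,6,\ldots,14$. For even $d\geq 16$, we do not know whether a nonstandard locally $K(2d+2,d)$ graph can be finite. For $2d+3\leq n\leq 3d-1$, we do not know whether uniqueness holds with no hypothesis at all.

The last section applies the clique complex of $K(3d+1,d)$ to a case left open in the study of Quillen complexes of symmetric groups.

\section{Preliminaries}

We collect here the known results that will be needed.

\begin{prop}\label{hall}{\rm\cite{H2}}
If $n\geq 3d+1$, then every connected locally $K(n,d)$ graph is isomorphic to $K(n+d,d)$.
\end{prop}

The next facts are standard; see \cite[Section~9.1]{BCN} and \cite[Chapter~7]{GR}.

\begin{prop}\label{kneser}
Let $d\geq 2$.
\begin{enumerate}
\item[{\rm (1)}] For $m\geq 2d+1$, the graph $K(m,d)$ is connected and not bipartite, and its automorphism group is $S_m$. For $d\geq 3$, the graph $K(2d+1,d)$ has girth $6$.
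\item[{\rm (2)}] For $m>d$, the graph $J(m,d)$ is connected, and if $m\neq 2d$ its automorphism group is $S_m$.
\end{enumerate}
\end{prop}

The theorem of Livingstone and Wagner~\cite{LW} and the list of $5$-transitive groups (see \cite{Ca}) give the following. The list depends on the classification of finite simple groups.

\begin{prop}\label{homog}
Let $d\geq 5$, $n\geq 2d$ and $(n,d)\neq(12,5),(24,5)$. A subgroup of $S_n$ that is transitive on $d$-subsets contains $A_n$.
\end{prop}

Our terminology for curvature follows \cite{BH}. Parts (1) and (3) below are in \cite[Chapters~II.3, II.4 and Theorem~III.$\cal G$.2.15]{BH}, and part (2) is from \cite{AB}.

\begin{prop}\label{cat}
\begin{enumerate}
\item[{\rm (1)}] Let $Y$ be a closed connected Riemannian manifold of curvature at most $1$ with no closed geodesic shorter than $2\pi$. Then the Euclidean cone over $Y$ is ${\rm CAT}(0)$.
\item[{\rm (2)}] If $B$ and $F$ are complete ${\rm CAT}(0)$ spaces and $g$ is a continuous positive convex function on $B$, then the warped product $B\times_gF$ is ${\rm CAT}(0)$.
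\item[{\rm (3)}] A connected complete orbispace whose charts are locally ${\rm CAT}(0)$ spaces with finite groups of isometries is developable. In particular, its local groups inject into its fundamental group.
\end{enumerate}
\end{prop}

The last lemma says that the clique complex of $K(m,d)$ is simply connected for $m\geq 3d+2$. This is known (see \cite{At}), and we include a short proof.

\begin{lemma}\label{nocover}
Let $d\geq 2$ and $m\geq 3d+2$. Every local isomorphism $\psi$ from a connected graph $\Delta$ to $K(m,d)$ is an isomorphism.
\end{lemma}

\demo Walks lift uniquely along $\psi$, and triangles lift to triangles. Let $s$ be a vertex over $S$. For a $d$-set $T$, choose a $d$-set $U$ disjoint from $S\cup T$, and let $f_s(T)$ be the end of the lift at $s$ of the walk $S,U,T$.

This does not depend on $U$. Indeed, it is enough to compare two choices $U,U'$ with $|U\cup U'|=d+1$. The Kneser graph on the other $m-d-1\geq 2d+1$ points contains a path from $S$ to $T$. Since triangles lift, each vertex of the lift of this path at $s$ is adjacent to the neighbors of $s$ over $U$ and $U'$. So both choices give the end of the lifted path.

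If $|S\cup S'|=d+1$ and $s'=f_s(S')$, then $f_{s'}=f_s$, because $U$ may be chosen disjoint from $S\cup S'\cup T$. Hence, over any given $d$-set, there is a vertex $s''$ with $f_{s''}=f_s$. Given an edge $\{T,T'\}$, take this $d$-set disjoint from $T\cup T'$. Lifting the resulting triangle shows that $f_s(T)$ and $f_s(T')$ are adjacent. Thus $f_s$ is a homomorphism with $\psi f_s=1$. Its image contains all neighbors of each of its vertices, and so is the whole of $\Delta$. \qed

\section{Locally $K(2d+2,d)$ graphs}\label{s3}

Throughout this section, $d\geq 3$ and $n=2d+2$. Consider the tree consisting of a node $o$ and three paths $a_1,\ldots,a_d$; $b_1,\ldots,b_d$; $c_1,\ldots,c_d$, with $a_1,b_1,c_1$ joined to $o$. This diagram is familiar from presentations of the Bimonster~\cite{CNS}. Let $L$ be the lattice with the nodes as a basis, where $(\alpha,\alpha)=2$, and $(\alpha,\beta)=-1$ or $0$ according as the distinct nodes $\alpha,\beta$ are joined or not.

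Let $W$ be generated by the reflections $s_\alpha:v\mapsto v-(v,\alpha)\alpha$ in the nodes. Let $\sigma_{ab},\sigma_{ac},\sigma_{bc}$ be the isometries that interchange two arms and fix the other nodes, and put $\widetilde W=W\langle\sigma_{ab},\sigma_{ac}\rangle$.

Let $E$ be the real span of $a_d,\ldots,a_1,o,b_1,\ldots,b_d$. The reflections in these nodes generate a group $S\cong S_n$, and we identify them, in this order, with $(1\ 2),(2\ 3),\ldots,(n-1\ \,n)$. Put $Q_a=\langle s_{a_2},\ldots,s_{a_d}\rangle$, and define $Q_b$ and $Q_c$ likewise. Then
\[
Q_a=\Sym(\{1,\ldots,d\}),\qquad Q_b=\Sym(\{d+3,\ldots,n\}),
\]
and $Q_c\cong S_d$ commutes with $S$. Define $\omega\in E$ by
\begin{equation}\label{omega}
2\omega=(d+1)o+\sum_{i=1}^d(d+1-i)(a_i+b_i).
\end{equation}
This vector is orthogonal to every node except $o$ and $c_1$, and
\begin{equation}\label{products}
(2\omega,o)=2,\qquad (2\omega,c_1)=-(d+1),\qquad (\omega,\omega)=(d+1)/2.
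\end{equation}
Hence $E^\perp$ has the basis $c_1+\omega,c_2,\ldots,c_d$.

Let $w_0\in S$ be the permutation $i\mapsto n+1-i$. Then $\iota=\sigma_{ab}w_0$ acts as $-1$ on $E$ and as $1$ on $E^\perp$. Since no element of $S$ acts as $-1$ on $E$, we have a direct product
\[
P=S\times Q_c\times\langle\iota\rangle,
\]
and $\sigma_{ab}\in P$.

\begin{lemma}\label{quotient}
Suppose that $M\lhd\widetilde W$ and $M\cap P=\langle\iota\rangle$. Then there is a nonstandard symmetric locally $K(2d+2,d)$ graph on the cosets of $PM$ in $\widetilde W$.
\end{lemma}

\demo We work in $G=\widetilde W/M$, keeping the same names for images. Then $H=PM/M=S\times Q_c\cong S_n\times S_d$. Put $t=\sigma_{ac}$. Since $tQ_ct=Q_a\neq Q_c$, we have $t\notin H$. Let $\G$ be the graph on the left cosets of $H$ in which $gH$ and $g'H$ are adjacent when $g^{-1}g'\in HtH$. It is symmetric, and it is connected because $\langle P,t\rangle=\widetilde W$.

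As $Q_c\lhd H$, we may attach to each vertex the group $Q(gH)=gQ_cg^{-1}$. The groups attached to adjacent vertices commute elementwise, since $Q_c$ and $Q_a$ do.

Let $x$ be the vertex $H$, let $Y=\{1,\ldots,d\}$, and let $H$ act on $\{1,\ldots,n\}$ through $S$. The neighbors of $x$ are the cosets $htH$ with $h\in H$, and $Q(htH)=\Sym(hY)$. The stabilizer of $Y$ in $H$ is
\[
Q_a\times\langle s_o,s_{b_1},\ldots,s_{b_d}\rangle\times Q_c.
\]
It is normalized by $t$, so it fixes $tH$. Therefore $htH\mapsto hY$ is a bijection from $\G(x)$ to the $d$-subsets of $\{1,\ldots,n\}$.

The symmetric groups on two distinct intersecting $d$-sets do not commute. So adjacent vertices of $\G(x)$ correspond to disjoint sets. On the other hand, $\sigma_{bc}=\sigma_{ab}t\sigma_{ab}$ and $t\sigma_{bc}=\sigma_{ab}t$, so $x$, $y=tH$ and $z=\sigma_{bc}H$ form a triangle. As $S$ is transitive on the pairs of disjoint $d$-sets, $\G(x)\cong K(n,d)$.

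It remains to show that $\G$ is nonstandard. The vertices $y$, $z$, $s_{a_1}y$, $s_{b_1}z$ correspond to
\[
\{1,\ldots,d\},\quad\{d+3,\ldots,n\},\quad\{1,\ldots,d-1,d+1\},\quad\{d+2,d+4,\ldots,n\},
\]
and so form a $4$-cycle in $\G(x)$. Let $s=s_{c_1}$. It fixes $y$ and $z$, because $tst=s_{a_1}$ and $\sigma_{bc}s\sigma_{bc}=s_{b_1}$ lie in $H$. It commutes with $s_{a_1}$ and $s_{b_1}$, so it fixes the $4$-cycle pointwise. Since $s_{a_1}$ does not normalize $Q_a$, the element $s$ does not normalize $Q_c$, and hence $sx\neq x$. Thus $x$, $sx$ and the $4$-cycle give a subgraph $K_{2,2,2}$. In a Kneser graph of $d$-sets, such a subgraph needs at least $3(d+1)$ points. Hence $\G\not\cong K(3d+2,d)$. \qed

We now find $M$, first for odd $d$.

\begin{lemma}\label{odd}
If $d$ is odd, then $\widetilde W$ has a normal subgroup $M$ of finite index with $M\cap P=\langle\iota\rangle$.
\end{lemma}

\demo Let $V$ be the quotient of $L/2L$ by the radical of its bilinear form, and let $M$ be the kernel of the action of $\widetilde W$ on $V$. By (\ref{omega}) and (\ref{products}), $2\omega$ lies in $L$ and has image $0$ in $V$. Now $\iota(c_1)=c_1+2\omega$, and $\iota(\alpha)=\pm\alpha$ for every other node $\alpha$. So $\iota\in M$.

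Suppose that $M\cap(S\times Q_c)\neq 1$. Both factors have trivial center, so $M$ meets one of them nontrivially. As $d\neq 4$, it contains the alternating subgroup of that factor. Hence $s_\alpha s_\beta\in M$ for two joined nodes $\alpha,\beta$. This element maps $\alpha$ to $\beta$. But $\alpha$ and $\beta$ are distinct in $V$, because $(\alpha-\beta,\alpha)=3$ is odd, a contradiction. \qed

For even $d$, the vector $2\omega$ is not in the radical. We use instead a variant of the $2\pi$-argument of Gromov and Thurston (see \cite{BlH}).

\begin{lemma}\label{large}
If $d\geq 16$, then $\widetilde W$ has a normal subgroup $M$ with $M\cap P=\langle\iota\rangle$.
\end{lemma}

\demo Put
\[
u_c=c_1+\omega+\sum_{i=2}^d\frac{d+1-i}{d}\,c_i,\qquad u_a=\sigma_{ac}u_c,\qquad u_b=\sigma_{bc}u_c.
\]
The vector $u_c$ is orthogonal to every node except $c_1$, and the coefficient of $c_1$ in $u_a$ is $d/2$. Hence
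\begin{equation}\label{u}
(u_c,u_c)=(u_c,c_1)=-\frac{(d-2)(d+1)}{2d}<0,\qquad (u_c,u_a)=\frac d2\,(u_c,u_c).
\end{equation}
The nodes other than $c_1$ span a positive definite space, so $L$ has signature $(3d,1)$.

Let $\HH$ be the hyperbolic space given by the sheet of $(v,v)=-1$ that contains positive multiples $x_a,x_b,x_c$ of $u_a,u_b,u_c$. The set
\[
C=\{v\in\HH\mid (v,\alpha)\leq 0 \mbox{ for every node }\alpha\}
\]
is a polyhedron with dihedral angles $\pi/2$ and $\pi/3$, and it contains $x_a,x_b,x_c$. By the theory of reflection groups~\cite{V}, $W$ acts properly on $\HH$, each orbit meets $C$ exactly once, and the stabilizer of a point of $C$ is generated by the $s_\alpha$ that fix it. It follows that the stabilizer of $x_c$ in $\widetilde W$ is $P$, and that $\widetilde Wx_c\cap C=\{x_a,x_b,x_c\}$. We call the translates of $C$ {\em chambers}.

The fixed set $F=\HH\cap E^\perp$ of $\iota$ has codimension $2d+1$. Let $T$ be its open neighborhood of radius $R$, where $\cosh^2R=(d+1)/4$. Then $T$ is $P$-invariant, and $\cosh R>2$.

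\medskip
\f {\bf Claim:} If $gP\neq g'P$, then $gT\cap g'T=\emptyset$.
\medskip

Let $v\in T$ be at distance $r<R$ from $F$. Its components in $E$ and $E^\perp$ have squares $\sinh^2r$ and $-\cosh^2r$. For $h\in S\times Q_c$, the components of $hc_1$ have squares $(d+1)/2$ and $-(d-3)/2$, by (\ref{products}). Both $E^\perp$-components have negative product with $u_c$. The Cauchy--Schwarz inequality in $E$ and its reverse in $E^\perp$ give
\[
(v,hc_1)\leq\sqrt{\frac{d+1}{2}}\,\sinh r-\sqrt{\frac{d-3}{2}}\,\cosh r<0,
\]
since $\tanh^2R=(d-3)/(d+1)$. We can choose $h$ in the finite reflection group $S\times Q_c$ so that $(h^{-1}v,\alpha)\leq 0$ for every node $\alpha\neq c_1$. Then $v\in hC$. Thus $T$ is covered by chambers containing $x_c$.

Suppose that the open set $gT\cap g'T$ is not empty. It meets the interior of some chamber, and this chamber must contain both $gx_c$ and $g'x_c$. Applying an element of $\widetilde W$, we may assume that these points are $x_c$ and $x_a$. A point of $F$ has the form $\lambda x_c+e$, with $\lambda\geq 1$ and $e$ in the span of $c_2,\ldots,c_d$. The points of $\sigma_{ac}F$ have the corresponding form for the arm $a$. By (\ref{u}), the distance $\delta$ between these two subspaces satisfies
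\[
\cosh\delta\geq d/2>(d-1)/2=\cosh 2R.
\]
So their $R$-neighborhoods are disjoint, and the Claim follows.

\medskip
Let $\Sigma$ be the union of the translates of $F$. It is a closed submanifold of codimension at least $3$, so $\HH\setminus\Sigma$ is simply connected. The orbifold ${\cal O}_0=(\HH\setminus\Sigma)/\widetilde W$ therefore has fundamental group $\widetilde W$. The involution $\iota$ is central in $P$ and acts freely on $T\setminus F$. By the Claim, we may thus extend ${\cal O}_0$ to an orbispace $\cal O$, with underlying space $\HH/\widetilde W$, by adding the chart $T/\langle\iota\rangle$ with the group $P/\langle\iota\rangle$.

We give $\cal O$ a metric of nonpositive curvature. On $T/\langle\iota\rangle$, the hyperbolic metric is
\[
dr^2+\sinh^2r\;g_Y+\cosh^2r\;g_F\qquad(0\leq r<R),
\]
where $Y$ is the real projective space of dimension $2d$ and curvature $1$. Choose $0<r_2<r_3<R$ with $\cosh r_2\geq 2$ and $(r_3-r_2)\cosh r_3<\sinh r_3$. Choose a smooth nondecreasing function $\eta(r)\geq\cosh r$ on $[0,R)$ that is a constant $\ell$ on $[0,r_2]$ and equals $\cosh r$ on $[r_3,R)$. Note that $\ell\geq 2$.

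Let $f'=\eta$ and $f(r_3)=\sinh r_3$. Then $f(0)<0<f(r_2)$, so $f(r_1)=0$ for some $0<r_1<r_2$. Reparametrize the radial coordinate by a homeomorphism $[0,R)\to[r_1,R)$ fixing $[r_3,R)$ pointwise, and replace the metric by
\[
dr^2+f(r)^2\,g_Y+\cosh^2r\;g_F\qquad(r_1\leq r<R).
\]
This metric is $P$-invariant and agrees with the old one for $r\geq r_3$. So it defines a complete metric on $\cal O$.

For $r>r_1$, the sectional curvatures of this doubly warped product are convex combinations of
\[
-1,\qquad-\frac{f''}{f},\qquad-\frac{f'}{f}\tanh r,\qquad\frac{1-f'^2}{f^2},
\]
and none of these is positive. The part $r_1\leq r\leq r_2$ is a warped product $B\times_{\cosh r}F$, where $B$ is a closed ball about the apex of the Euclidean cone over $(Y,\ell^2g_Y)$. This copy of $Y$ has curvature $\ell^{-2}\leq 1$, and its closed geodesics have length at least $\ell\pi\geq 2\pi$. By Proposition~\ref{cat}~(1), $B$ is ${\rm CAT}(0)$. The function $\cosh r$ is convex on $B$, being an increasing convex function of the distance from the apex. By Proposition~\ref{cat}~(2), this part is ${\rm CAT}(0)$ too.

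Let $M$ be the kernel of $\widetilde W=\pi_1({\cal O}_0)\to\pi_1({\cal O})$. The subgroup $P$ is the orbifold fundamental group of $(T\setminus F)/P$. So on $P$, this homomorphism is the quotient map onto the local group $P/\langle\iota\rangle$ at $x_c$, followed by the natural map to $\pi_1({\cal O})$. The latter is injective by Proposition~\ref{cat}~(3). Hence $M\cap P=\langle\iota\rangle$. \qed

Lemmas~\ref{quotient}--\ref{large} together give the following.

\begin{theorem}\label{2d+2}
If $d\geq 3$ is odd or $d\geq 16$, then there is a nonstandard symmetric locally $K(2d+2,d)$ graph. For odd $d$ there is a finite one.
\end{theorem}

\section{Symmetric elementary abelian covers of $K(3d+1,d)$}\label{s4}

This section treats the two ends of the range. Let $X_d$ be the clique complex of $K(3d+1,d)$. The voltage and the closed walk in the next proof are those of Jiang~\cite{J}, taken over $\mz$ instead of $\mz_2$. For homological covers in general, see \cite{MMP}.

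\begin{theorem}\label{2d+1}
Let $d\geq 3$ and let $p$ be a prime. For some $m\geq 1$, the graph $K(3d+1,d)$ has a connected symmetric $\mz_p^m$-cover that is locally $K(2d+1,d)$. In particular, there are infinitely many finite nonstandard symmetric locally $K(2d+1,d)$ graphs.
\end{theorem}

\demo Let the ground set be $\{1,\ldots,3d+1\}$, and call $|U\cap\{1,\ldots,5\}|$ the {\em type} of a vertex $U$. Give voltage $1$ to the arcs from type $1$ to type $2$, voltage $-1$ to their reverses, and voltage $0$ to all other arcs. The types on a triangle add up to $4$ or $5$. If both $1$ and $2$ occur, the third type is therefore $1$ or $2$. So every triangle has voltage $0$, and the voltage is an integral $1$-cocycle on $X_d$.

Take disjoint $(d-3)$-sets $D,D'$ outside $\{1,\ldots,8\}$. The $4$-cycle
\[
\{1,2,3\}\cup D,\quad\{4,5,6\}\cup D',\quad\{1,2,7\}\cup D,\quad\{4,6,8\}\cup D'
\]
has types $3,2,2,1$ and voltage $-1$. Hence $H_1(X_d;\mz_p)\cong\mz_p^m$ with $m\geq 1$.

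Let $\G$ be the $1$-skeleton of the cover of $X_d$ given by the kernel of $\pi_1(X_d)\to H_1(X_d;\mz_p)$. Triangles lift, so $\G$ is locally $K(2d+1,d)$. The kernel is characteristic, so every element of $S_{3d+1}$ lifts, and $\G$ is symmetric. \qed

The existence of nonstandard graphs at the other end is due to Brouwer. We recall a construction, since we need it to be symmetric.

\begin{prop}\label{3d}{\rm\cite{Br}}
For $d\geq 2$, there is a finite nonstandard symmetric locally $K(3d,d)$ graph.
\end{prop}

\demo Take the Cayley graph whose connection set consists of the vectors of weight $2d$ in $\mz_2^{3d}$, on the subgroup that they generate. Permuting coordinates shows that it is symmetric. The sum of two such vectors has weight $2d$ exactly when their zero sets are disjoint, so the graph is locally $K(3d,d)$. Its order is a power of $2$, whereas $\binom{4d}{d}$ has a prime divisor greater than $d$ by Sylvester's theorem. \qed

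\section{Symmetric locally Kneser graphs}\label{s5}

Let $d\geq 2$ and let $\G$ be locally $K(n,d)$. For each vertex $x$, fix an $n$-set $\Om_x$ and an isomorphism $y\mapsto y_x$ from $\G(x)$ to the Kneser graph on $\Om_x$. Two vertices $z,z'\in\G(x)$ are {\em close at $x$} if $|z_x\cup z'_x|=d+1$. We call $\G$ {\em coherent} if, whenever $z,z'$ are close at $x$, they are also close at every common neighbor of $x$, $z$ and $z'$.

\begin{lemma}\label{coherent}
The graph $\G$ is coherent in each of the following cases:
\begin{enumerate}
\item[{\rm (1)}] every component of every $\mu$-graph of $\G$ is regular;
\item[{\rm (2)}] $\G$ is symmetric, $d\geq 5$ and $2d+3\leq n\leq 3d-1$.
\end{enumerate}
\end{lemma}

\demo The valency of $x$ in the $\mu$-graph of $z$ and $z'$ is $\binom{n-|z_x\cup z'_x|}{d}$. It equals $\binom{n-d-1}{d}$ exactly when $z,z'$ are close at $x$. This proves (1).

For (2), put $k=n-2d$ and $G=\Aut(\G)$, and let $x,y$ be adjacent. By Propositions~\ref{kneser} and \ref{homog}, $G_x$ induces at least the alternating group on $\Om_x$. So $G_{xy}$ induces the symmetric group on the $(d+k)$-set $\Om_x\setminus y_x$. Its orbits on the ordered pairs $(z,z')$ of vertices in $\G(x)\cap\G(y)$ are therefore the relations $|z_x\setminus z'_x|=j$ for $0\leq j\leq k$. These have valencies $v_j=\binom dj\binom kj$. The same description holds with $x$ and $y$ interchanged, so it is enough to show that $v_j\neq v_1=dk$ for $j\geq 2$.

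For $2\leq j\leq k-1$, we have $\binom dj>d$ and $\binom kj\geq k$. Also, $v_k=dk$ would mean that $\binom{d-1}{k-1}=k^2$. This binomial coefficient is $k$ if $d=k+1$, is $k(k+1)/2$ if $d=k+2$, and is at least $k(k+1)(k+2)/6$ if $d\geq k+3$. As $k\geq 3$, the first two numbers are less than $k^2$ and the third is greater. \qed

\begin{theorem}\label{unique}
Let $d\geq 2$, $n\geq 2d+3$ and $n\neq 3d$. Then every connected coherent locally $K(n,d)$ graph $\G$ is isomorphic to $K(n+d,d)$.
\end{theorem}

\demo Let $x,y$ be adjacent. As $z$ runs over $\G(x)\cap\G(y)$, coherence says that $z_x\mapsto z_y$ is an isomorphism between the Johnson graphs on $\Om_x\setminus y_x$ and $\Om_y\setminus x_y$. Since $n-d\neq 2d$, Proposition~\ref{kneser}~(2) gives a unique bijection
\[
\varphi_{xy}:\Om_x\setminus y_x\to\Om_y\setminus x_y\quad\mbox{with}\quad\varphi_{xy}(z_x)=z_y\ \mbox{ for all such } z.
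\]
By uniqueness, $\varphi_{yx}=\varphi_{xy}^{-1}$.

For two vertices $z,z'$, let $\cal F$ be the set of common neighbors at which they are close. For $y\in{\cal F}$, let $q(y)\in\Om_z\setminus y_z$ be the image under $\varphi_{yz}$ of the point of $z'_y\setminus z_y$. A vertex $w\in\G(y)\cap\G(z)$ lies in $\cal F$ exactly when it is adjacent to $z'$, by coherence. Therefore
\begin{equation}\label{star}
w\in{\cal F}\iff q(y)\notin w_z\qquad(y\in{\cal F},\ w\in\G(y)\cap\G(z)).
\end{equation}

\f {\bf Claim 1:} If $y,w\in{\cal F}$ are adjacent, then $q(y)=q(w)$.
\medskip

Suppose that $q=q(y)$ and $q'=q(w)$ are distinct. Let $\Lambda$ be the subgraph of $\G(z)$ induced on the vertices $v$ with $q,q'\notin v_z$. By (\ref{star}), it contains $y$ and $w$. Let $y'$ be any neighbor of $w$ in $\Lambda$. Then $y'\in{\cal F}$, by (\ref{star}) applied at $w$.

Choose $w^*\in\G(z)$ so that $w^*_z$ is obtained from $w_z$ by replacing one point with $q$. It is adjacent to both $y$ and $y'$. Applying (\ref{star}) at $y$ gives $w^*\notin{\cal F}$. Applying it at $y'$ then gives $q(y')\in w^*_z\setminus w_z$, that is, $q(y')=q$.

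Repeating this argument, we see that every walk in $\Lambda$ beginning with $y,w$ stays in $\cal F$ and takes the values $q,q'$ alternately. But $\Lambda\cong K(n-2,d)$ is connected and not bipartite, since $n-2\geq 2d+1$. This contradiction proves Claim~1.

\medskip
\f {\bf Claim 2:} If $x,y,z$ form a triangle, then $\varphi_{yz}\varphi_{xy}=\varphi_{xz}$ on $\Om_x\setminus(y_x\cup z_x)$.
\medskip

Let $r\in\Om_x\setminus(y_x\cup z_x)$. Choose $z'\in\G(x)$ so that $z'_x$ is obtained from $z_x$ by replacing one point with $r$. For the pair $z,z'$ we have $x,y\in{\cal F}$, with $q(x)=\varphi_{xz}(r)$ and $q(y)=\varphi_{yz}\varphi_{xy}(r)$. Now apply Claim~1.

\medskip
\f {\bf Claim 3:} For each vertex $z$, there are a $d$-set $I_z$ and bijections $\kappa_{zx}:I_z\to z_x$ $(x\in\G(z))$ such that $\varphi_{xy}\kappa_{zx}=\kappa_{zy}$ for all adjacent $x,y\in\G(z)$.
\medskip

A {\em section} over a subgraph of $\G(z)$ is a choice of a point $a(x)\in z_x$ for each of its vertices $x$, such that $\varphi_{xy}(a(x))=a(y)$ along its edges. Over a connected subgraph, a section is determined by any one of its values.

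For $q\in\Om_z$, let $\Lambda_q\cong K(n-1,d)$ be induced on the vertices $x\in\G(z)$ with $q\notin x_z$. Given $x\in\Lambda_q$ and $a\in z_x$, choose $z'\in\G(x)$ so that $z'_x$ is obtained from $z_x$ by replacing $a$ with $\varphi_{zx}(q)$. Then $q(x)=q$. By (\ref{star}), Claim~1 and connectedness, $\Lambda_q\subseteq{\cal F}$. The points of the sets $z_y\setminus z'_y$ form a section over $\Lambda_q$ with value $a$ at $x$. So evaluation at any $x\in\Lambda_q$ is a bijection from the sections over $\Lambda_q$ to $z_x$.

Say that sections over $\Lambda_q$ and $\Lambda_{q'}$ {\em match} if they agree at one vertex, and hence at every vertex, of the connected graph $\Lambda_q\cap\Lambda_{q'}$. Any three of the graphs $\Lambda_q$ have a common vertex, so matching is an equivalence relation. Each class contains exactly one section over each $\Lambda_q$. Every edge of $\G(z)$ lies in some $\Lambda_q$, so each class glues to a section over $\G(z)$. Let $I_z$ be the set of these $d$ sections, and let $\kappa_{zx}$ be evaluation at $x$. This proves Claim~3.

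\medskip
Let $\widehat\Om_x$ be the disjoint union of $I_x$ and $\Om_x$. For adjacent $x,y$, define a bijection $\Phi_{xy}:\widehat\Om_x\to\widehat\Om_y$ to be $\kappa_{xy}$ on $I_x$, $\kappa_{yx}^{-1}$ on $y_x$, and $\varphi_{xy}$ elsewhere. Then $\Phi_{yx}=\Phi_{xy}^{-1}$. For a triangle $x,y,z$, we have $\Phi_{yz}\Phi_{xy}=\Phi_{xz}$: this holds on $I_x$, $y_x$ and $z_x$ by Claim~3, and on the other points by Claim~2.

Consider the pairs $(x,\lambda)$, where $x$ is a vertex and $\lambda:\widehat\Om_x\to\{1,\ldots,n+d\}$ is a bijection. Join $(x,\lambda)$ to $(y,\lambda\Phi_{yx})$ for each $y\in\G(x)$, and let $\Delta$ be a component of the resulting graph. By the identity for triangles, the projection $\Delta\to\G$ is a local isomorphism, and it is onto because $\G$ is connected.

The map $(x,\lambda)\mapsto\lambda(I_x)$ sends the neighbor $(y,\lambda\Phi_{yx})$ of $(x,\lambda)$ to $\lambda(y_x)$. So it is a local isomorphism $\Delta\to K(n+d,d)$, and by Lemma~\ref{nocover} it is an isomorphism. In particular, any two vertices of $\Delta$ have a common neighbor. Hence the projection is injective, and $\G\cong\Delta\cong K(n+d,d)$. \qed

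We can now prove the main result.

\begin{theorem}\label{main}
Let $d\geq 3$ be odd or $d\geq 16$, and let $n\geq 2d+1$. There is a connected symmetric locally $K(n,d)$ graph other than $K(n+d,d)$ if and only if $n\in\{2d+1,2d+2,3d\}$. Such a graph can be taken to be finite, except possibly when $d$ is even and $n=2d+2$.
\end{theorem}

\demo Existence follows from Theorems~\ref{2d+2} and \ref{2d+1} and Proposition~\ref{3d}. Conversely, let $\G$ be connected, symmetric and locally $K(n,d)$, with $n\notin\{2d+1,2d+2,3d\}$. If $n\geq 3d+1$, then $\G\cong K(n+d,d)$ by Proposition~\ref{hall}. Otherwise $2d+3\leq n\leq 3d-1$. This excludes $d=3$, so $d\geq 5$. Then $\G$ is coherent by Lemma~\ref{coherent}, and $\G\cong K(n+d,d)$ by Theorem~\ref{unique}. \qed

The uniqueness half of this proof applies to every $d\geq 5$.

\section{Quillen complexes of degree $3p+1$}

For a finite group $G$ and a prime $p$, the {\em Quillen complex} ${\cal A}_p(G)$ is the order complex of the poset of nontrivial elementary abelian $p$-subgroups of $G$. For odd $p$, the groups $S_m$ and $A_m$ have the same Quillen complex. By work of Ksontini~\cite{K} and Shareshian~\cite{Sh}, its fundamental group is free except possibly when $m=3p+1$. Minian and Piterman~\cite{MP} found by computer that it is not free for $p=3$ and $m=10$. The complex $X_d$ of Section~\ref{s4} settles the remaining primes.

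\begin{theorem}
For every prime $p\geq 5$, the group $\pi_1({\cal A}_p(A_{3p+1}))$ is not free.
\end{theorem}

\demo Make each triangle of the $2$-dimensional complex $X_p$ a Euclidean equilateral triangle. Every vertex link is $K(2p+1,p)$, which has girth $6$. By the link condition and the Cartan--Hadamard theorem~\cite[Chapters~II.4, II.5]{BH}, $X_p$ is aspherical. If $\pi_1(X_p)$ were free, then $X_p$ would be homotopy equivalent to a connected graph, giving $\chi(X_p)\leq 1$. However, with $v=\binom{3p+1}{p}$ and $k=\binom{2p+1}{p}$,
\[
\chi(X_p)=v-\frac{vk}{2}+\frac{vk(p+1)}{6}=v\Bigl(1+\frac{k(p-2)}{6}\Bigr)>1.
\]
So $\pi_1(X_p)$ is not free.

Choose a $p$-cycle on each $p$-set, and send each simplex of $X_p$ to the group generated by the cycles chosen for its vertices. In the other direction, send a nontrivial elementary abelian $p$-subgroup to its set of nontrivial orbits. These orbits have size $p$, because $3p+1<p^2$. Both maps preserve inclusion, and their composite is the identity on simplices. Thus $\pi_1(X_p)$ embeds in $\pi_1({\cal A}_p(A_{3p+1}))$. Subgroups of free groups are free, so the theorem follows. \qed

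\end{document}
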